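\documentclass[aps,prd,twocolumn]{revtex4}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\vr}{v_\text{rel}}
\newcommand{\GeV}{\text{GeV}}
\newcommand{\cms}{\text{cm}^3\,\text{s}^{-1}}

\begin{document}

\title{An Exact Annihilation Blind Spot and Light Thermal Scalar Dark Matter in the 2-Scalar Mediator Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the interference between the diagrams for scalar dark matter annihilation into a lighter scalar portal that mixes with the standard model Higgs. We obtain the tree-level amplitudes in closed form for any mixing angle and locate their threshold zeros exactly. At the zero, and for small mixing, the annihilation rate falls as the fourth power of the velocity. Our main result is that, up to terms quadratic in the mixing angle, one coupling can be chosen to keep this zero to all orders in perturbation theory when the portal has more than $2/3$ of the dark matter mass, and that this is impossible for a lighter portal. This opens a region in which a thermal relic evades direct detection, indirect detection and the cosmic microwave background at once. We exhibit allowed parameters for every dark matter mass from 1 to 50~GeV, at the cost of tuning that coupling to a few parts in a thousand. The region uses neither a resonance nor a forbidden channel, the two mechanisms previously found for light dark matter in this class of models. We also determine, at any nonzero mixing, when all tree-level two-body channels can vanish together at threshold.
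\end{abstract}

\maketitle

\section{Introduction}

A thermal relic remains one of the simplest explanations of {\it Dark Matter} (DM), and a real scalar singlet coupled through the Higgs portal is its simplest realization~\cite{Silveira:1985rk,McDonald:1993ex,Cline:2013gha}. Direct detection limits~\cite{LZ,DDreview} leave little room for the minimal version. A second scalar that mixes with the Standard Model (SM) Higgs relieves the pressure in two ways. The two exchanges can cancel in nuclear scattering, giving a {\it blind spot}~\cite{Gross:2017dan,Altmannshofer:2019wjb,Cabrera:2019gaq}. Alternatively, the DM can annihilate into pairs of the new scalar, so that the mixing can be very small~\cite{Pospelov:2007mp,Arcadi:2016qoz,Evans:2017kti}.

Neither mechanism suppresses annihilation at late times. Scalar DM annihilates in the $s$-wave, and a light relic then conflicts with the cosmic microwave background (CMB)~\cite{Planck} and with gamma-ray observations~\cite{Hoof:2018hyn}. Hara, Kanemura and Katayose~\cite{Hara:2021lrj} studied a light real scalar with a general scalar portal and found two surviving regions. One is resonant, with the portal at twice the DM mass. The other is forbidden, with the portal slightly heavier than the DM. Both mechanisms go back to Ref.~\cite{Griest:1990kh}, and later analyses of this model rely on the same two~\cite{Binder:2022pmf,Watanabe:2025pvc}. We show that there is a third region, in which the portal is lighter than the DM.

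Our starting point is the work of Claude and Godfrey~\cite{Claude:2021sye}. They observed that the diagrams for annihilation into two portal particles interfere destructively, so that up to three values of the DM-portal coupling reproduce the relic abundance. Scanning portal masses above 100~GeV, they found points allowed by direct detection near the Higgs resonance and for DM masses above about 80~GeV. They located the cancellation approximately, at tree level and for small mixing.

We find the exact location and use the cancellation in a different way. If the amplitude vanishes for DM at rest, annihilation switches off at late times but still proceeds at freeze-out. The band allowed by the CMB is narrow enough that loop corrections matter. We therefore show that the zero survives to all orders if the portal has more than $2/3$ of the DM mass, and that it fails below this ratio. We then construct allowed parameters for all DM masses between 1 and 50~GeV.

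Related effects are known in other settings. A real scalar annihilating to light fermions through a vector-like fermion has a $\vr^4$ cross section because of chirality~\cite{Toma:2013bka,Giacchino:2013bta}. Multi-scalar amplitudes have threshold zeros when the {\it final} particles are at rest~\cite{Voloshin:1992xb,Libanov:1993qf}, although these generally hold only at tree level~\cite{Voloshin:1994yp}. Our all-orders argument applies the reasoning behind Watson's theorem~\cite{Watson:1954uc}. All numbers in this paper are evaluations of the formulas shown, and no numerical scan is involved.

In Section~\ref{sec:model}, we define the model, give its amplitudes and establish the zero. In Section~\ref{sec:pheno}, we fit the relic abundance, apply the theoretical and experimental constraints, and consider a direct coupling of the DM to the Higgs doublet. Section~\ref{sec:conclusions} contains our conclusions. The longer derivations are in the appendices.

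\section{The 2-Scalar Mediator Model and Its Annihilation Zeros}
\label{sec:model}

We use the model of Ref.~\cite{Claude:2021sye}. It has two real singlets, the portal $\varphi$ and the DM $S$, each odd under its own $Z_2$. The potential is
\begin{eqnarray}
V &=& -\mu_H^2H^\dagger H+\lambda_H(H^\dagger H)^2-\frac{\mu_\varphi^2}{2}\varphi^2+\frac{\lambda_\varphi}{4}\varphi^4 \nonumber\\
&&+\lambda_4\varphi^2H^\dagger H+\frac{\mu_S^2}{2}S^2+\frac{\lambda_S}{4}S^4 \nonumber\\
&&+\frac{\lambda}{2}\varphi^2S^2+\frac{\kappa}{2}H^\dagger H\,S^2 .
\label{eqn:V}
\end{eqnarray}
Here $\lambda$ and $\kappa$ abbreviate $\lambda_{\varphi\varphi SS}$ and $\lambda_{HHSS}$ of Ref.~\cite{Claude:2021sye}, whose scan sets $\kappa=0$.

We write $H=(0,(v+h)/\sqrt2)^T$ and $\varphi=w+\phi$. The mass eigenstates $h_k$ have masses $m_1=125$~GeV and $m_2$, and are defined by $h=\sum_ke_kh_k$ and $\phi=\sum_kz_kh_k$ with
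\begin{equation}
(e_1,e_2)=(c_\alpha,s_\alpha),\qquad (z_1,z_2)=(-s_\alpha,c_\alpha),
\end{equation}
where $c_\alpha=\cos\alpha$ and $s_\alpha=\sin\alpha$. The mass matrix gives
\begin{eqnarray}
2\lambda_\varphi w^2&=&\textstyle\sum_kz_k^2m_k^2, \label{eqn:lphi}\\
2\lambda_4vw&=&\textstyle\sum_ke_kz_km_k^2=s_\alpha c_\alpha(m_2^2-m_1^2). \label{eqn:l4}
\end{eqnarray}
The DM mass is $m_S^2=\mu_S^2+\lambda w^2+\kappa v^2/2$, and the $h_kSS$ coupling is
\begin{equation}
g_k=\kappa v\,e_k+2\lambda w\,z_k .
\end{equation}

\subsection{Amplitudes at Arbitrary Mixing}

The tree-level rates can be expressed through two functions,
\begin{equation}
X_h(s)=\sum_k\frac{e_kg_k}{s-m_k^2},\qquad X_\phi(s)=\sum_k\frac{z_kg_k}{s-m_k^2}.
\end{equation}
We show in Appendix~\ref{app:tree} that the five diagrams for $SS\to h_ih_j$ sum to $\mathcal M_{ij}=-T_{ij}$, where
\begin{eqnarray}
T_{ij}&=&(s+m_i^2+m_j^2)\left[\frac{e_ie_j}{v}X_h(s)+\frac{z_iz_j}{w}X_\phi(s)\right]\nonumber\\
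&&+g_ig_j\left[\frac1{t-m_S^2}+\frac1{u-m_S^2}\right].
\label{eqn:master}
\end{eqnarray}
Annihilation at rest into SM fermions and gauge bosons, and scattering on a nucleon, follow from the usual Higgs portal formulas~\cite{Cline:2013gha}:
\begin{eqnarray}
(\sigma\vr)_\text{SM}&=&X_h(4m_S^2)^2\,\frac{\Gamma_\text{SM}(2m_S)}{m_S},\label{eqn:SM}\\
\sigma_\text{DD}&=&\frac{f_N^2M_N^4\,X_h(0)^2}{4\pi v^2(m_S+M_N)^2}.\label{eqn:DD}
\end{eqnarray}
Here $\Gamma_\text{SM}(M)$ is the width of a SM Higgs of mass $M$, $f_N=0.30$ and $M_N=0.939$~GeV.

For DM at rest, $s=4m_S^2$ and $t-m_S^2=u-m_S^2=-(s-m_i^2-m_j^2)/2$. With $\kappa=0$, the first line of Eqn.~\ref{eqn:master} is linear in $\lambda$ and the second is quadratic. Besides $\lambda=0$, each channel therefore has a single zero, at
\begin{eqnarray}
\lambda w^2&=&\frac{16m_S^4-(m_i^2+m_j^2)^2}{8}\Big[c_\alpha^2P_2+s_\alpha^2P_1\nonumber\\
&&\qquad+\frac wv\frac{e_ie_j}{z_iz_j}s_\alpha c_\alpha(P_2-P_1)\Big],
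\label{eqn:zeros}
\end{eqnarray}
where $P_k=1/(4m_S^2-m_k^2)$. This formula is exact in $\alpha$, and it gives the channel-dependent positions that were found numerically in Ref.~\cite{Claude:2021sye}.

\subsection{Velocity Dependence at the Zero}

We now take $\kappa=0$, $m_2<m_S$ and $\alpha\to0$, so that only $SS\to h_2h_2$ remains. We define
\begin{equation}
r=\frac{m_2^2}{m_S^2},\quad y=\frac{\lambda w^2}{m_S^2},\quad \epsilon=\frac{s}{4m_S^2}-1\simeq\frac{\vr^2}{4}.
\end{equation}
Eqn.~\ref{eqn:zeros} places the zero at
\begin{equation}
y=y_*\equiv\frac{4-r^2}{2(4-r)}.
\label{eqn:ystar}
\end{equation}
Ref.~\cite{Claude:2021sye} estimated $y=1/2$ by evaluating the amplitude at $s=4m_2^2$ and $t=u=0$. The two values differ by at most 7\%, but we will see that this is many times the width of the allowed band.

Setting $y=y_*(1+\delta)$ and expanding, as described in Appendix~\ref{app:tree}, we obtain
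\begin{equation}
T_{22}=2\lambda\left[-c_0\delta+\epsilon\,(a-b\cos^2\theta)+O(\epsilon^2,\epsilon\delta)\right],
\label{eqn:expand}
\end{equation}
where $\theta$ is the scattering angle and
\begin{eqnarray}
c_0&=&\frac{2(2+r)}{4-r},\qquad a=\frac{8(4-2r+r^2)}{(4-r)^2(2-r)},\nonumber\\
b&=&\frac{8(2+r)(1-r)}{(4-r)(2-r)^2}.
\label{eqn:abc}
\end{eqnarray}
The cross section is then
\begin{equation}
\sigma\vr\simeq\frac{\lambda^2\sqrt{1-r}}{16\pi m_S^2}\left[c_0^2\delta^2-2c_0\Big(a-\frac b3\Big)\delta\,\epsilon+D\epsilon^2\right],
\label{eqn:sv}
\end{equation}
with $D=(a-b/3)^2+4b^2/45$. At $\delta=0$ the constant and $\vr^2$ terms disappear together, leaving $\sigma\vr\propto\vr^4$. The suppression cannot be made stronger, since $b>0$ means that the $J=2$ wave is always present.

\subsection{The Zero Beyond Tree Level}
\label{sec:loops}

Loop corrections to the amplitude are complex, so one might expect that a single real coupling can no longer cancel it. Whether it can depends on the mass ratio. At zero mixing, and with $m_S$ and $m_2$ the pole masses, we prove the following two statements.

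(i) If $2m_S/3<m_2<m_S$, there is a unique real power series
\begin{equation}
y=y_*+y_1\frac{m_S^2}{w^2}+y_2\frac{m_S^4}{w^4}+\cdots
\label{eqn:series}
\end{equation}
starting at $y_*$ for which the total annihilation rate at rest vanishes. On this curve $\sigma\vr=O(\vr^4)$ to every order of perturbation theory.

(ii) If $m_2<2m_S/3$, the annihilation rate at rest is strictly positive for every $\lambda\neq0$.

The reason for (i) is that $h_2h_2$ is the only open final state. Unitarity then fixes the phase of the amplitude, and only one real function has to vanish. The proof is in Appendix~\ref{app:loops}. The reason for (ii) is that $SS\to h_2h_2h_2$ opens, and we show in Appendix~\ref{app:three} that its tree amplitude never vanishes identically.

The three-body channel is important in practice. For $m_2\ll m_S$ and $y=y_*$, its tree-level rate satisfies
\begin{equation}
1\le\frac{192\pi^3m_S^2}{\lambda^3}\,(\sigma\vr)_{3}\le\frac{81}{64}.
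\label{eqn:three}
\end{equation}
For $\lambda=m_S/(100~\GeV)$, which is close to the thermal value, this is about $2\times10^{-27}(m_S/\GeV)~\cms$ and is comparable to the CMB limit. We therefore work in the window of statement (i). When the mixing is restored, each remaining amplitude at rest is at least of first order in $\alpha$, so the residual rate is $O(\alpha^2)$.

\section{Relic Abundance and Experimental Constraints}
\label{sec:pheno}

To show that the zero leads to a viable model, we follow one family of parameters through the constraints:
\begin{eqnarray}
&&1~\GeV\le m_S\le50~\GeV,\qquad m_2=m_S/\sqrt2,\nonumber\\
&&\alpha=-2\times10^{-5},\qquad\kappa=0,\qquad\lambda_S=0.2 .
\label{eqn:family}
\end{eqnarray}
The upper end of the mass range keeps us away from the Higgs resonance. For $r=1/2$ we have $y_*=15/28$, $c_0=10/7$, $a=208/147$, $b=80/63$ and $D=1.127$. The zero fixes $w$ in terms of $\lambda$, and we write
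\begin{equation}
\lambda=\hat\lambda\,\frac{m_S}{100~\GeV}.
\end{equation}
From here on, $\delta$ is the fractional distance from the true zero, including its loop shift. Elsewhere the tree-level value of $y_*$ is sufficient.

The relic abundance will require $\hat\lambda\approx0.8$--$1.1$. We check every constraint on the wider interval
\begin{equation}
0.5\le\hat\lambda\le2,
\label{eqn:range}
\end{equation}
so that the conclusion does not depend on the accuracy of the freeze-out calculation.

\subsection{Fitting $\lambda$ Along the Zero}

At $\delta=0$ the tree amplitude is proportional to $\lambda$. The relic abundance is therefore a decreasing function of $\lambda$ along the zero, and the fit has a unique solution.

With $x=m_S/T$, the nonrelativistic averages are $\langle\epsilon\rangle=3/(2x)$ and $\langle\epsilon^2\rangle=15/(4x^2)$. This gives $\langle\sigma\vr\rangle\simeq\sigma_0/x^2$, where
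\begin{equation}
\sigma_0=\frac{15\lambda^2\sqrt{1-r}\,D}{64\pi m_S^2}=0.0594\,\frac{\lambda^2}{m_S^2}.
\end{equation}
The standard freeze-out solution for this temperature dependence is~\cite{Kolb:1990vq}
\begin{eqnarray}
\Omega_\text{DM}h^2&\simeq&\frac{1.07\times10^9~\GeV^{-1}}{\sqrt{g_*}\,M_\text{Pl}}\,\frac{3x_f^3}{\sigma_0},\\
x_f^{5/2}e^{x_f}&\simeq&0.114\,M_\text{Pl}\,m_S\,\sigma_0/\sqrt{g_*}\,,
\end{eqnarray}
with $M_\text{Pl}=1.22\times10^{19}$~GeV. Imposing $\Omega_\text{DM}h^2=0.120$~\cite{Planck}, we find
\begin{equation}
\hat\lambda\simeq0.67\left(\frac{x_f}{22}\right)^{3/2}\left(\frac{75}{g_*}\right)^{1/4}.
\end{equation}
Over our mass range, $x_f$ runs from about 20.5 to 23 and $g_*$ from about 15 to 85, so that $\hat\lambda$ lies between about 0.7 and 0.9. The first relativistic correction multiplies $\langle\sigma\vr\rangle$ by $1-8.2/x$ (Appendix~\ref{app:tree}) and raises $\hat\lambda$ to about 0.8--1.1. To move the solution outside Eqn.~\ref{eqn:range}, the required cross section would have to be wrong by more than a factor of two.

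This solution is not at the peak of $\Omega_\text{DM}$ shown in Ref.~\cite{Claude:2021sye}. At fixed $w$, the thermal average of Eqn.~\ref{eqn:sv} has its minimum at $\delta\simeq3(a-b/3)/(2c_0x)\approx0.05$. The threshold zero lies on the rising side of the peak and is the middle one of the three solutions. Those multiple solutions, seen in Ref.~\cite{Claude:2021sye} only above 200~GeV, thus extend down to GeV masses when the mixing is small.

\subsection{Constraints from Thermal Equilibrium}

The fit assumes that $h_2$ follows the SM bath and that $S$ shares its temperature. Each leptonic decay of $h_2$ has the width
\begin{equation}
\Gamma_{\ell\ell}=s_\alpha^2\frac{m_2m_\ell^2}{8\pi v^2}\left(1-\frac{4m_\ell^2}{m_2^2}\right)^{3/2}.
\end{equation}
We compare this with the Hubble rate $\mathcal H=1.66\sqrt{g_*}\,T^2/M_\text{Pl}$ at $x=20$, using $g_*\le90$. Muons alone give $\Gamma/\mathcal H>100$ for $m_S\le6$~GeV, and taus give $\Gamma/\mathcal H>500$ above that. Both exceed $m_2/T\approx14$, the rate in Hubble units at which the equilibrium density changes. The ratio grows as $x^2$, and hadronic decays increase it further. The $h_2$ lifetime is below $10^{-4}$~s, so nucleosynthesis is unaffected.

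The elastic process $Sh_2\to Sh_2$ has no cancellation. Crossing Eqn.~\ref{eqn:master} gives the threshold amplitude $-2\lambda[2+4y/(4-r)]=-5.2\lambda$, so that $\sigma_\text{el}=0.19\lambda^2/m_S^2$. With the equilibrium density $n_2$ of $h_2$,
\begin{equation}
\frac{n_2\sigma_\text{el}\langle\vr\rangle}{\mathcal H}\simeq1.3\times10^{13}\,\frac{\hat\lambda^2}{\sqrt{g_*}}\,\frac{m_S}{\GeV}\,e^{-x/\sqrt2}.
\end{equation}
This exceeds one up to at least $x\approx37$. Later times supply at most $(23/37)^3\approx1/4$ of the integral $\int_{x_f}^\infty dx\,\langle\sigma\vr\rangle/x^2$. Faster cooling after decoupling removes $2/5$ of that part, which changes $\hat\lambda$ by at most about 5\%.

\subsection{Constraints from Unitarity and Vacuum Stability}

For Eqns.~\ref{eqn:family} and \ref{eqn:range} we have $\lambda\le1$, $\lambda_\varphi\simeq7\lambda/15$, $\lambda_H\simeq0.13$ and $w>5.1$~GeV. Eqn.~\ref{eqn:l4} then gives $0<\lambda_4<2\times10^{-4}$. Every eigenvalue of the high-energy scattering matrix of Ref.~\cite{Claude:2021sye} is below 3, compared with the unitarity limit of $8\pi$.

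The mass parameters $\mu_H^2$, $\mu_\varphi^2$ and $\mu_S^2=13m_S^2/28$ are all positive. The terms in Eqn.~\ref{eqn:V} that contain $S$ are non-negative, and the rest is a sum of squares up to a constant (Eqn.~\ref{eqn:squares}). The vacuum is therefore a global minimum of the tree-level potential. The domain walls of the broken $Z_2$ can be removed by a tiny explicit breaking, which only displaces the simple zero in Eqn.~\ref{eqn:ystar}.

\subsection{Constraints from Colliders and Self-Interaction}

The Higgs signal strengths change only through $s_\alpha^2=4\times10^{-10}$ and two new decays. The invisible width is below $g_1^2/(32\pi m_1)<2\times10^{-10}$~GeV. The $h_1h_2h_2$ coupling has magnitude $(m_1^2+2m_2^2)|\alpha|/w$ to leading order, giving
\begin{equation}
\text{BR}(h_1\to h_2h_2)<5\times10^{-5}\,\hat\lambda\,\frac{\GeV}{m_S}.
\end{equation}
Both are too small to have been observed. For $0.7~\GeV<m_2<36$~GeV, direct searches for the portal reach at best $|s_\alpha|\sim10^{-4}$, in $B$ meson decays~\cite{Winkler:2018qyg,Ferber:2023iso}.

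The amplitude for $SS\to SS$ at rest is
\begin{equation}
6\lambda_S+g_2^2\left(P_2-\frac2{m_2^2}\right)=1.2-8.0\lambda ,
\end{equation}
whose magnitude is below 7. It follows that $\sigma/m_S<0.2~\GeV^{-3}$, far below the cluster limit of $2.2\times10^3~\GeV^{-3}$~\cite{Harvey:2015hha}.

\subsection{Constraints from the CMB and Indirect Detection}

Planck requires~\cite{Planck}
\begin{equation}
f_\text{eff}\,\sigma\vr<3.2\times10^{-28}\,\frac{m_S}{\GeV}~\cms,
\end{equation}
where the deposition efficiency obeys $f_\text{eff}\le1$. At the zero, two contributions to the late-time rate remain.

The first is direct annihilation into SM particles. From Eqn.~\ref{eqn:SM}, with $g_2^2\simeq15\lambda m_S^2/7$,
\begin{equation}
(\sigma\vr)_\text{SM}\simeq\frac{0.175\,\lambda\alpha^2}{m_S^2}\left(\frac{m_1^2-m_2^2}{m_1^2-4m_S^2}\right)^2\frac{\Gamma_\text{SM}(2m_S)}{m_S}.
\end{equation}
Since $\Gamma_\text{SM}(2m_S)/m_S<10^{-4}$ in our range, this is below $2\times10^{-33}~\cms$. Other $O(\alpha^2)$ channels, such as $h_2f\bar f$, carry additional couplings and phase space factors. The second contribution is the $\vr^4$ term, which is $1.2\times10^{-24}\hat\lambda^2\vr^4~\cms$. It is below $10^{-34}~\cms$ for $\vr\le2\times10^{-3}$. The total is seven orders of magnitude below the canonical thermal cross section.

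Away from the zero, Eqn.~\ref{eqn:sv} gives
\begin{equation}
\sigma\vr=3.4\times10^{-23}\,(\hat\lambda\delta)^2~\cms ,
\end{equation}
so the CMB allows
\begin{equation}
|\hat\lambda\delta|<3\times10^{-3}\sqrt{\frac{m_S}{f_\text{eff}~\GeV}}\,.
\label{eqn:band}
\end{equation}
For $|\hat\lambda\delta|\le10^{-3}$ the rate is below $4\times10^{-29}~\cms$, well under the dwarf galaxy limits~\cite{Hoof:2018hyn} as well. In contrast, the approximate position $y=1/2$ corresponds to $\delta=-1/15$ and gives $1.5\times10^{-25}\hat\lambda^2~\cms$. The exact position is essential.

\subsection{Constraints from Direct Detection}

For $\kappa=0$ and $m_2<m_1$ we have $|X_h(0)|\le2\lambda w|\alpha|/m_2^2$. Eqn.~\ref{eqn:DD} then gives
\begin{equation}
\sigma_\text{DD}\le1.23\times10^{-45}~\text{cm}^2\;\frac{\hat\lambda~\GeV^3}{m_S(m_S+M_N)^2}.
\end{equation}
Table~\ref{tab:DD} evaluates this bound for the largest coupling in Eqn.~\ref{eqn:range}.

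\begin{table}[t]
\caption{Upper bound on the direct detection cross section for the parameters of Eqn.~\ref{eqn:family} with $\hat\lambda=2$.}
\label{tab:DD}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$m_S$ (GeV) & 1 & 3 & 5 & 10 & 50\\
\hline
$\sigma_\text{DD}$ ($10^{-48}$~cm$^2$) & 660 & 53 & 14 & 2.1 & 0.019
\end{tabular}
\end{ruledtabular}
\end{table}

For $m_S\ge10$~GeV, the bound is below $2.2\times10^{-48}$~cm$^2$, the strongest limit that the 4.2 tonne-year LZ analysis sets at any mass~\cite{LZ}. Below 10~GeV, the experimental limits weaken much faster than our bound grows~\cite{DDreview}. For example, the XENONnT ionization-only limit at 5~GeV is $6.0\times10^{-45}$~cm$^2$~\cite{XENON}.

The family in Eqn.~\ref{eqn:family} therefore passes all of these constraints at every mass from 1 to 50~GeV. They are satisfied as strict inequalities, so the family lies inside an open region of the parameter space.

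\subsection{Effect of a Direct Higgs Coupling}
\label{sec:kappa}

With $\kappa\ne0$, the $O(\alpha^2)$ remainder can also be removed at tree level, and the mixing need not be small. Suppose that $\lambda_4\neq0$, that $\lambda$ and $\kappa$ are not both zero, that $m_S>m_e$, and that $2m_S\ne m_{1,2}$. Let $m_L$ be the smaller of $m_1$ and $m_2$. We ask when every open two-body channel has a vanishing tree amplitude at rest. Appendix~\ref{app:all} gives the complete answer.

(a) For $m_S\le m_L$, this happens exactly when $X_h(4m_S^2)=0$.

(b) For $m_L<m_S\le(m_1+m_2)/2$, it happens at exactly one point,
\begin{equation}
\lambda=\zeta\left(\frac{2m_S^2}{w^2}-\lambda_\varphi\right),\qquad\kappa=-2\zeta\lambda_4,
\label{eqn:point}
\end{equation}
where $\zeta=(4m_S^4-m_L^4)/(4m_S^2-m_L^2)^2$.

(c) For $m_S>(m_1+m_2)/2$, it never happens.

One can instead use $\kappa$ to reach the usual direct detection blind spot, $X_h(0)=0$, which lies at $\kappa\lambda_\varphi=2\lambda\lambda_4$. The two choices are incompatible. Eliminating $g_1$ from the definition of $X_h$ gives
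\begin{equation}
(s-m_1^2)X_h(s)+m_1^2X_h(0)=\frac{s_\alpha g_2\,s\,(m_2^2-m_1^2)}{m_2^2(s-m_2^2)}.
\end{equation}
If $X_h(0)$ and $X_h(4m_S^2)$ both vanish, then $g_2=0$, hence $g_1=0$, and the DM decouples. At nonzero mixing, at least one of the two signals must therefore survive at order $\alpha^2$, as both do in the region constructed above.

\section{Conclusions}
\label{sec:conclusions}

We obtained the annihilation amplitudes of the 2-scalar mediator model in closed form and located their threshold zeros at any mixing angle. When the portal mass lies between $2m_S/3$ and $m_S$, the zero persists to all orders in perturbation theory, up to terms quadratic in the mixing. For a lighter portal, three-body annihilation necessarily fills it in.

At the zero, the annihilation rate falls as $\vr^4$. The interference noticed in Ref.~\cite{Claude:2021sye} can therefore hide a thermal relic from the CMB and from indirect detection, while small mixing hides it from direct detection. We gave allowed parameters for all masses from 1 to 50~GeV. Since Eqn.~\ref{eqn:V} is a special case of the potentials in Refs.~\cite{Hara:2021lrj,Watanabe:2025pvc}, the resonant and forbidden regions do not exhaust the possibilities for light scalar DM with a scalar portal.

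No symmetry selects the zero, and one coupling must lie in the band of Eqn.~\ref{eqn:band}. We have shown that the loop-corrected position exists but have not computed the coefficients $y_n$. Our relic coupling also has only the accuracy of the analytic freeze-out solution. Neither limitation affects the existence of the region. Thermal equilibrium keeps the mixing from being arbitrarily small, so searches for long-lived scalars in $B$ decays offer a way to test its low-mass end.

\appendix

\section{Tree-level amplitudes and the thermal average}
\label{app:tree}

The part of Eqn.~\ref{eqn:V} without $S$ is a quadratic form in $(v+h)^2-v^2$ and $(w+\phi)^2-w^2$. Up to a constant, it equals
\begin{equation}
\frac12\sum_km_k^2\left(h_k+\frac{e_kh^2}{2v}+\frac{z_k\phi^2}{2w}\right)^2 .
\label{eqn:squares}
\end{equation}
Its cubic couplings have the familiar form~\cite{Robens:2019kga}
\begin{equation}
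(m_i^2+m_j^2+m_k^2)\,C_{ijk},\quad C_{ijk}=\frac{e_ie_je_k}{v}+\frac{z_iz_jz_k}{w}.
\end{equation}
Because $\sum_ke_kg_k=\kappa v$ and $\sum_kz_kg_k=2\lambda w$, the $SSh_ih_j$ coupling is
\begin{equation}
\kappa e_ie_j+2\lambda z_iz_j=\sum_kg_kC_{ijk}.
\end{equation}
The contact and $s$-channel diagrams therefore combine into
\begin{eqnarray}
&&\sum_kg_kC_{ijk}\left[1+\frac{m_i^2+m_j^2+m_k^2}{s-m_k^2}\right]\nonumber\\
&&\qquad=(s+m_i^2+m_j^2)\sum_k\frac{g_kC_{ijk}}{s-m_k^2}.
\end{eqnarray}
Adding $S$ exchange in the $t$ and $u$ channels gives Eqn.~\ref{eqn:master}.

For $\alpha=\kappa=0$ we write $T_{22}=2\lambda F$. With $A=2-r+2\epsilon$, the exact expression is
\begin{equation}
F=1+\frac{3r}{4-r+4\epsilon}-\frac{4yA}{A^2-4\epsilon(1+\epsilon-r)\cos^2\theta}.
\label{eqn:F}
\end{equation}
At $\epsilon=0$ this is $c_0-4y/(2-r)=c_0(1-y/y_*)$. At $y=y_*$, the term linear in $\epsilon$ has the coefficient
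\begin{equation}
\frac{2c_0}{2-r}-\frac{12r}{(4-r)^2}-\frac{4c_0(1-r)}{(2-r)^2}\cos^2\theta,
\end{equation}
which gives Eqns.~\ref{eqn:expand} and \ref{eqn:abc}. The cross section is $\sigma\vr=\beta_2\overline{T_{22}^2}/(16\pi s)$, where $\beta_2=\sqrt{1-4m_2^2/s}$ and the bar denotes the angular average. This gives Eqn.~\ref{eqn:sv}.

The relativistic thermal average~\cite{Gondolo:1990dk} is
\begin{equation}
\langle\sigma\vr\rangle=\frac{\lambda^2x}{8\pi m_S^2K_2^2(x)}\int_0^\infty\!d\epsilon\,\sqrt\epsilon\,\beta_2\overline{F^2}\,K_1(2x\sqrt{1+\epsilon}).
\end{equation}
For $r=1/2$ and $y=y_*$, with $c=\cos\theta$, Eqn.~\ref{eqn:F} gives
\begin{eqnarray}
F&=&\epsilon\,(1.415-1.270c^2)\nonumber\\
&&-\epsilon^2(1.980-2.540c^2+1.129c^4)+O(\epsilon^3).
\end{eqnarray}
Hence $\beta_2\overline{F^2}\propto\epsilon^2(1-2.21\epsilon+\cdots)$. With the weight $\epsilon^{5/2}e^{-x\epsilon}$, the mean of $\epsilon$ is $7/(2x)$. Expanding the Bessel functions contributes a further relative correction of $-1/(2x)$. The total is the factor $1-8.2/x$ used in the text.

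\section{The zero to all orders}
\label{app:loops}

We set $\lambda_4=\kappa=0$ and take $2m_S/3<m_2<m_S$. Both $S$ and $h_2$ are then stable. For $\sqrt s$ just above $2m_S$, the only states even under $S\to-S$ are $SS$ and $h_2h_2$, because $3m_2>2m_S$.

We use two standard properties of perturbation theory for massive, stable particles~\cite{Zimmermann,Eden}. First, a partial wave behaves as $p^J$ when the initial momentum $p$ goes to zero. Second, the singularity at a two-particle threshold is the square root required by unitarity, so that the $K$-matrix defined below is analytic in $s$ there, order by order.

Let $\mathcal A$ be the $2\times2$ matrix of $J=0$ amplitudes for the two channels. Define
\begin{equation}
\rho=\frac{1}{32\pi}\,\text{diag}(\beta_S,\beta_2),\qquad K=\mathcal A\,(1+i\rho\mathcal A)^{-1},
\end{equation}
where $\beta_S=\sqrt{1-4m_S^2/s}$ and the inverse is a power series in the couplings. The matrix $1+2i\rho^{1/2}\mathcal A\rho^{1/2}$ is unitary, so $K$ is Hermitian. Time reversal makes $\mathcal A$, and hence $K$, symmetric. Thus $K$ is real. Inverting the definition gives, for the off-diagonal element,
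\begin{equation}
\mathcal A_{S2}=\frac{K_{S2}}{\det(1-iK\rho)}.
\label{eqn:K}
\end{equation}
The determinant is a series that starts at one. The complex amplitude therefore vanishes exactly when the real quantity $K_{S2}$ does.

To count loops, we put $\eta=m_S^2/w^2$ and write
\begin{equation}
\lambda=y\eta,\qquad\lambda_\varphi=r\eta/2,\qquad\lambda_S=y_S\eta ,
\end{equation}
in any scheme with pole masses and real renormalized couplings. We hold $r$ and $y_S$ fixed. Each quartic vertex carries a factor $\eta$ and each cubic vertex a factor $\eta^{1/2}$, so that
\begin{equation}
K_{S2}(4m_S^2)=\sum_{L\ge0}\eta^{L+1}k_L(y),
\end{equation}
where the $k_L$ are real polynomials in $y$. From Appendix~\ref{app:tree},
\begin{equation}
k_0(y)=-2c_0\,y\left(1-\frac{y}{y_*}\right),\qquad k_0'(y_*)=2c_0\ne0 .
\end{equation}

We now substitute Eqn.~\ref{eqn:series}. The coefficient of $\eta^{n+1}$ is $2c_0y_n$ plus a real polynomial in $y_1,\dots,y_{n-1}$. Setting it to zero determines a unique real $y_n$ at each order, beginning with $y_1=-k_1(y_*)/(2c_0)$.

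On this curve, $K_{S2}$ is analytic at threshold and vanishes there, so it is $O(\vr^2)$. By Eqn.~\ref{eqn:K}, the same holds for $\mathcal A_{S2}$. Odd waves are absent for identical bosons, and the waves with $J\ge2$ are $O(\vr^2)$ or smaller. There is no other final state, so the total rate is $O(\vr^4)$. This proves statement (i).

\section{Annihilation into three portal particles}
\label{app:three}

We again set $\lambda_4=\kappa=0$, and now take $m_2<2m_S/3$. With both $S$ particles at rest, the tree amplitude $T_3$ is a rational function of the final energies, which obey $E_1+E_2+E_3=2m_S$. Each diagram has at most two propagators. The $S$ propagators are
\begin{equation}
d_i=\frac1{m_2^2-2m_SE_i},
\end{equation}
and the $h_2$ propagators are $1/[4m_S(m_S-E_i)]$ or the constant $P_2$.

Only two diagrams contain both $d_1$ and $d_2$. In these, all three particles are emitted separately from the $S$ line, and together they give $2g_2^3d_1d_2$. Consider the unphysical point $E_1=E_2=m_2^2/(2m_S)$. The other denominators there are $3m_2^2-4m_S^2$, $4m_S^2-2m_2^2$, $4(m_2^2-m_S^2)$ and $4m_S^2-m_2^2$, none of which is zero. Hence $T_3/(d_1d_2)\to2g_2^3\neq0$ at that point.

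It follows that $T_3$ is a nonzero rational function, and it cannot vanish on the open Dalitz region. The three-body rate is strictly positive at its leading order, and the rates of other channels can only add to it. This proves statement (ii).

For $m_2\ll m_S$, the $h_2$ self-couplings can be dropped, leaving
\begin{equation}
T_3=4\lambda g_2\sum_id_i+g_2^3\sum_{i\ne j}d_id_j,\qquad d_i=-\frac1{2m_SE_i}.
\end{equation}
At $y=y_*=1/2$ we have $g_2^2=2\lambda m_S^2$. Using the energy constraint, we obtain
\begin{equation}
T_3=-\frac{2\lambda g_2}{m_S^2}\left[1+\prod_i\frac{m_S-E_i}{E_i}\right].
\end{equation}
Let $u_i=m_S-E_i\ge0$. Then $E_1=u_2+u_3\ge2\sqrt{u_2u_3}$, and similarly for the other energies, so the product lies between 0 and $1/8$. Thus $T_3^2$ lies between $8\lambda^3/m_S^2$ and $81/64$ times that value. The phase space volume is $m_S^2/(64\pi^3)$, and the flux and symmetry factors give $1/(4m_S^2\cdot3!)$. Combining these yields Eqn.~\ref{eqn:three}.

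\section{Simultaneous cancellation in all channels}
\label{app:all}

Throughout this appendix $s=4m_S^2$. By Eqn.~\ref{eqn:l4}, $\lambda_4\ne0$ implies that $z_1z_2\ne0$ and $m_1\ne m_2$. The SM channels vanish exactly when $X_h=0$. If $m_S\le m_L$, no scalar channel is open, which proves (a).

When $X_h=0$, the orthogonality of $e$ and $z$ gives $g_k=z_k(s-m_k^2)X_\phi$. Here $X_\phi\neq0$, because the DM is not decoupled. Eqn.~\ref{eqn:master} at threshold then vanishes exactly when
\begin{equation}
4wX_\phi=f\!\left(\frac{m_i^2}{s},\frac{m_j^2}{s}\right),\quad f(p,q)=\frac{1-(p+q)^2}{(1-p)(1-q)}.
\label{eqn:f}
\end{equation}

In case (b), only the lightest scalar pair is open, and Eqn.~\ref{eqn:f} becomes $wX_\phi=\zeta$. We substitute $g_k$ into $\kappa v=\sum_ke_kg_k$ and $2\lambda w=\sum_kz_kg_k$ and use Eqns.~\ref{eqn:lphi} and \ref{eqn:l4}. This gives Eqn.~\ref{eqn:point}. Each step is reversible, so the condition is also sufficient.

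In case (c), $h_1h_2$ is open as well. We would need $f(p,q)=f(p,p)$, where $p=m_L^2/s$ and $q>p$ refers to the heavier scalar. Direct subtraction gives
\begin{equation}
f(p,q)-f(p,p)=\frac{(q-p)\left[1-3p-p^2-(1-p)q\right]}{(1-p)^2(1-q)}.
\end{equation}
Put $\xi=\sqrt p$. Since the mixed channel is open, $q<(1-\xi)^2$ and $0<\xi<1/2$. The square bracket therefore exceeds
\begin{eqnarray}
&&1-3\xi^2-\xi^4-(1-\xi^2)(1-\xi)^2\nonumber\\
&&\qquad=\xi(1-2\xi)(2+\xi)>0 .
\end{eqnarray}
The two amplitudes cannot vanish together, which proves (c).

\end{document}
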